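\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\pto}{\xrightarrow{\prob^*}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}

\title{Empirical Optimal Transport with an Estimated Cost:\\ A Short Proof of the Limit Law}
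\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hundrieser, Mordant, Weitkamp and Munk determined the limit law of the optimal transport (OT) value when both the marginals and the cost function are estimated. They assume joint weak convergence of the estimators and, in addition, either a unique OT plan or a condition on the empirical processes indexed by estimated cost transforms. We give a short, self-contained proof of their theorem, which needs neither additional assumption. The new ingredient is to freeze one argument of the cost error on each cell of a finite partition. On every cell, a potential for the estimated cost then agrees with a $c$-concave function for the true cost $c$, up to an error that is small on the scale of the central limit theorem.

\medskip\noindent\emph{Key words and phrases.} Optimal transport, estimated cost, central limit theorem, Donsker class.

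\noindent\emph{MSC 2020 subject classification.} Primary: 60F05, 62E20; Secondary: 49Q22, 90C31.
\end{abstract}

\section{Introduction}

Inference based on optimal transport (OT) requires the limit law of the empirical OT value. In some problems the cost function has to be estimated as well, for instance in goodness-of-fit testing for group families \citep{HMS}.

For compact Polish spaces $\X,\Y$, probability measures $\mu\in\PC(\X)$, $\nu\in\PC(\Y)$ and a cost $c\in C(\X\times\Y)$, the OT value is
\[
OT(\mu,\nu,c):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,\mathrm{d}\pi ,
\]
with $\Pi(\mu,\nu)$ the set of couplings. We write $\Pi^\star_c(\mu,\nu)$ for the set of minimizers. Let $\mu_n$ and $\nu_m$ be the empirical measures of two independent i.i.d.\ samples from $\mu$ and $\nu$, and let $c_{n,m}$ be an estimator of $c$, which may depend on these samples. All limits are taken as $n,m\to\infty$ with $m/(n+m)\to\lambda\in(0,1)$.

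For a known cost, limit laws on finite and countable spaces are due to \citet{SM} and \citet{TSM}. On $\R^d$, \citet{BL} proved a central limit theorem centered at the expected value. \citet{HKMS} obtained limits centered at the population value whenever the dual function classes are Donsker. See \citet{survey} for a survey.

For an estimated cost, the main result of \citet[Theorem 2.2]{HMWM} is that
\begin{multline}\label{eq:limit}
\sqrt{\frac{nm}{n+m}}\Big(OT(\mu_n,\nu_m,c_{n,m})-OT(\mu,\nu,c)\Big)\\
\dto\ \inf_{\pi\in\Pi^\star_c(\mu,\nu)}\pi(\G^c)+\sup_{f\in S_c(\mu,\nu)}\Big(\sqrt{\lambda}\,\G^\mu(f^{cc})+\sqrt{1-\lambda}\,\G^\nu(f^c)\Big).
\end{multline}
Here $S_c(\mu,\nu)$ is the set of dual optimizers, and $(\G^\mu,\G^\nu,\G^c)$ is the joint weak limit of the two empirical processes and the cost process. The existence of this limit is their Assumption \textbf{(JW)}. They also require one of two further conditions, \textbf{(OP)} or \textbf{(Sup)}, which we recall in Section~\ref{sec:discussion}. Their proof first replaces $c_{n,m}$ by a more regular estimator, a step justified by a uniform Hadamard differentiability theorem and the functional delta method. It then establishes semi-continuity and measurability of several auxiliary functionals, passes to a Skorokhod representation, and treats the two conditions separately. We know of no other proof.

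We prove \eqref{eq:limit} under \textbf{(JW)} alone, with no regularization, differentiability theory, Skorokhod representation or case distinction. Weak duality bounds the statistic from both sides, and compactness shows that empirical optimizers approach population optimizers. The remaining difficulty is that the empirical potentials are $c_{n,m}$-concave, whereas \textbf{(JW)} only controls $c$-concave functions. To resolve it, we cut $\X$ into finitely many cells on which the rescaled cost error hardly depends on $x$. A cost error that depends on $y$ alone can be absorbed into the function being transformed. Hence the empirical potential is nearly $c$-concave on each cell, and the Donsker property applies cell by cell.

This observation (Lemma~\ref{lem:freeze}) appears to be new. The other ingredients are known. The two duality bounds are essentially among those in \citet[Lemma 6.2]{HMWM}, and they follow the usual perturbation argument for saddle points; see, e.g., \citet{Shapiro}. Lemma~\ref{lem:stable} is the classical stability of optimizers; compare \citet[Theorem 5.20]{Villani}. Confining a rescaled estimator to a compact set is a device from \citet{vdVW07}, which \citet{HMWM} use to verify \textbf{(Sup)} under entropy bounds. We rely only on textbook results, and in particular not on the limit law for a known cost.

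\paragraph{Outline}
Section~\ref{sec:main} collects preliminaries and states the theorem. Section~\ref{sec:discussion} discusses the assumptions and is not needed for the proof, which is given in Section~\ref{sec:proofs}. For completeness, the appendix proves a standard fact about Donsker classes.

\paragraph{Notation and probability spaces}
We write $\mu(f)=\int f\,\mathrm{d}\mu$. The spaces $C(\cdot)$ and $\ell^\infty(\cdot)$ carry the uniform norm, and $\PC(\cdot)$ carries the weak topology. Weak convergence $\dto$ and convergence in outer probability $\pto$ are as in \citet{vdVW96}, so optimizers never need to be selected measurably. We work along an arbitrary sequence of sample sizes, index it by $n$, and put
\[
r_n:=\sqrt{\tfrac{nm}{n+m}},\quad c_n:=c_{n,m},\quad \alpha_n:=r_n(\mu_n-\mu),\quad \beta_n:=r_n(\nu_m-\nu),\quad h_n:=r_n(c_n-c).
\]

\section{Main Result}\label{sec:main}

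\subsection{Preliminaries}

The $c$-transforms of bounded functions $f$ on $\X$ and $g$ on $\Y$ are
\[
f^c(y):=\inf_{x\in\X}\big(c(x,y)-f(x)\big),\qquad g^c(x):=\inf_{y\in\Y}\big(c(x,y)-g(y)\big).
\]
Functions of either form are called \emph{$c$-concave}. Since $|\inf a-\inf b|\le\sup|a-b|$, we have for any continuous costs $c,\tilde c$ that
\begin{equation}\label{eq:transform}
\norm{g^c-\tilde g^{\tilde c}}\le\norm{g-\tilde g}+\norm{c-\tilde c},\qquad
|g^c(x)-g^c(x')|\le\sup_{y\in\Y}|c(x,y)-c(x',y)|,
\end{equation}
and likewise with $\X$ and $\Y$ exchanged. In particular, a $c$-concave function is continuous and has oscillation at most $2\norm{c}$. It also equals its double transform: $g^{cc}\ge g$ and the transform reverses order, so $g^{ccc}=g^c$.

Let $d$ be a continuous metric on $\X$ and $w$ a modulus of continuity with $|c(x,y)-c(x',y)|\le w(d(x,x'))$ for all $x,x',y$. The function class used by \citet{HMWM} is
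\[
\F:=\big\{f\colon\X\to\R \;\big|\; \norm{f}\le4\norm{c}+2,\ |f(x)-f(x')|\le2w(d(x,x'))\text{ for all }x,x'\big\}.
\]
Put $\F^c:=\{f^c\mid f\in\F\}$ and $\F^{cc}:=\{f^{cc}\mid f\in\F\}$. By \eqref{eq:transform}, $\F$ contains every $c$-concave function on $\X$ of norm at most $4\norm{c}+2$. Applying this to $v$ or to $v^c$, and using $v=v^{cc}$, we get
\begin{equation}\label{eq:member}
v\text{ is $c$-concave and }\norm{v}\le 2\norm{c}+2\quad\Longrightarrow\quad
\begin{cases}v\in\F\cap\F^{cc}&\text{if $v$ is defined on }\X,\\ v\in\F^c&\text{if $v$ is defined on }\Y.\end{cases}
\end{equation}

Integrating $f^{cc}(x)+f^c(y)\le c(x,y)$ gives \emph{weak duality}: $\mu(f^{cc})+\nu(f^c)\le\pi(c)$ for all bounded $f$ and all $\pi\in\Pi(\mu,\nu)$. Kantorovich duality \citep[Theorem 1.4, Proposition 1.11 and Theorem 1.39]{Santambrogio} states that, for any marginals on compact metric spaces and any continuous cost, there is $(\pi,\varphi,\psi)\in\PC(\X\times\Y)\times C(\X)\times C(\Y)$ with
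\begin{equation}\label{eq:triple}
\pi\in\Pi(\mu,\nu),\qquad \varphi=\psi^c,\qquad\psi=\varphi^c,\qquad\pi(c)=\mu(\varphi)+\nu(\psi),\qquad\max\varphi=0 .
\end{equation}
The last condition only fixes an additive constant. We call $(\pi,\varphi,\psi)$ an \emph{optimal triple} for $(\mu,\nu,c)$. By weak duality and \eqref{eq:member}, every such triple satisfies $\pi\in\Pi^\star_c(\mu,\nu)$ and
\[
\varphi\in S_c(\mu,\nu):=\big\{f\in\F\;\big|\;\mu(f^{cc})+\nu(f^c)=OT(\mu,\nu,c)\big\}.
\]

Finally, a class $\GC$ is \emph{$\mu$-Donsker} if $\G_n:=\sqrt n(\mu_n-\mu)$ converges weakly in $\ell^\infty(\GC)$ to a tight limit. We need one property of such classes.

\begin{lem}[Asymptotic equicontinuity on a subset]\label{lem:donsker}
Let $\GC\subseteq C(\X)$ be uniformly bounded and $\mu$-Donsker, and put $\GC_\delta:=\{g-g'\mid g,g'\in\GC,\ \norm{g-g'}\le\delta\}$. Then, for every Borel set $A\subseteq\X$ and every $\eps>0$,
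\begin{equation}\label{eq:equi}
\lim_{\delta\searrow0}\ \limsup_{n\to\infty}\ \prob\Big(\sup_{u\in\GC_\delta}|\G_n(\one_Au)|>\eps\Big)=0 .
\end{equation}
\end{lem}

This is a textbook fact. The class $\one_A\GC$ is again Donsker, and Donsker classes are asymptotically equicontinuous for the standard deviation semimetric, which the uniform norm dominates \citep[Example 2.10.10 and Section 2.1.2]{vdVW96}. Appendix~\ref{app} also derives \eqref{eq:equi} directly from the case $A=\X$.

\subsection{Distributional Limit under Joint Weak Convergence}

On $\ell^\infty(\F^{cc})\times\ell^\infty(\F^c)\times C(\X\times\Y)$ define
\[
L(\alpha,\beta,h):=\inf_{\pi\in\Pi^\star_c(\mu,\nu)}\pi(h)+\sup_{f\in S_c(\mu,\nu)}\big(\alpha(f^{cc})+\beta(f^c)\big).
\]
This functional is $1$-Lipschitz in each argument.

\begin{thm}[OT with an estimated cost]\label{thm:main}
Let $c\in C(\X\times\Y)$, and let $c_n=c_{n,m}$ take values in $C(\X\times\Y)$, with $c_n(x,y)$ measurable for every $(x,y)$. Assume the following.
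\begin{itemize}[leftmargin=3.6em]
\item[\textup{\textbf{(JW)}}] In $\ell^\infty(\F^{cc})\times\ell^\infty(\F^c)\times C(\X\times\Y)$ we have
\[
(\alpha_n,\beta_n,h_n)\dto\big(\sqrt\lambda\,\G^\mu,\ \sqrt{1-\lambda}\,\G^\nu,\ \G^c\big),
\]
where the limit is tight and $\G^\mu,\G^\nu$ are Brownian bridges for $\mu,\nu$.
\end{itemize}
Then
\begin{equation}\label{eq:expansion}
R_n:=r_n\big(OT(\mu_n,\nu_m,c_n)-OT(\mu,\nu,c)\big)-L(\alpha_n,\beta_n,h_n)\pto0,
\end{equation}
and the limit law \eqref{eq:limit} holds.
\end{thm}

The proof is given in Section~\ref{sec:proofs}.

\begin{rmk}
We add two comments on the scope of the argument.
\begin{enumerate}[label=(\roman*)]
\item The one-sample result has the same proof, with $r_n=\sqrt n$, with $\nu$ in place of $\nu_m$, and with $\beta_n=0$.
\item Independent sampling enters only through the weak consistency of $\mu_n,\nu_m$ and through \eqref{eq:equi} for $\F^{cc}$ and $\F^c$. The proof therefore applies to other estimators of the marginals, and to other rates $r_n\to\infty$, whenever these two properties and joint weak convergence hold.
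\end{enumerate}
\end{rmk}

\section{Discussion of Assumptions}\label{sec:discussion}

\subsection{Assumptions (OP) and (Sup): Both Can Be Dropped}

Besides \textbf{(JW)}, \citet{HMWM} assume one of the following.
\begin{itemize}[leftmargin=3.6em]
\item[\textbf{(OP)}] The set $\Pi^\star_c(\mu,\nu)$ is a singleton.
\item[\textbf{(Sup)}] $\sup_{f\in\F}\alpha_n(f^{c_nc_n}-f^{cc})\pto0$ and $\sup_{f\in\F}\beta_n(f^{c_n}-f^c)\pto0$.
\end{itemize}
They verify \textbf{(Sup)} under entropy or regularity conditions (their Proposition 3.6 and Corollaries 3.7 and 3.8). Our key lemma shows that no such conditions are needed; see Section~\ref{sec:corproof}.

\begin{cor}[Redundancy of \textbf{(Sup)}]\label{cor:sup}
In the setting of Theorem~\ref{thm:main}, \textup{\textbf{(JW)}} implies \textup{\textbf{(Sup)}}.
\end{cor}

\subsection{Assumption (JW): The Role of Independent Sampling}

One might hope to deduce the theorem from \textbf{(JW)} by the delta method, a possibility discussed by \citet[Remark 4.10]{HMWM}. The next example rules this out.

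\begin{ex}
Let $\X=\Y=[0,1]\times\{0,1\}$ with $\mu=\nu$ uniform. For $x=(s,a)$ and $y=(t,b)$ put $c(x,y)=|s-t|$ and $h(x,y)=|a-b|$. Let $U$ be uniform on $[0,1]$ and $B_n:=\lfloor nU\rfloor\bmod2$. The laws $\tilde\mu_n$ of $(U,B_n)$ and $\tilde\nu_n$ of $(U,1-B_n)$ converge weakly to $\mu$. They agree with $\mu$ on all $c$-concave functions, because these ignore the second coordinate. So, with $c_n:=c+h/n^2$,
\[
n^2(\tilde\mu_n-\mu,\ \tilde\nu_n-\nu,\ c_n-c)=(0,0,h)\quad\text{in }\ell^\infty(\F^{cc})\times\ell^\infty(\F^c)\times C(\X\times\Y).
\]
The identity coupling gives $OT(\mu,\nu,c)=OT(\mu,\nu,c_n)=L(0,0,h)=0$. Under any coupling of $\tilde\mu_n$ and $\tilde\nu_n$, however, almost surely $a\ne b$ or $\lfloor ns\rfloor\ne\lfloor nt\rfloor$. Thus $c_n(x,y)\ge n^{-2}$ whenever $s$ has distance at least $n^{-2}$ from $n^{-1}\mathbb{Z}$, and
\[
n^2\,OT(\tilde\mu_n,\tilde\nu_n,c_n)\ge1-2/n .
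\]
Hence the OT value has no Hadamard directional derivative for the topology in \textbf{(JW)}, even along weakly convergent marginals.
\end{ex}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

The limit law \eqref{eq:limit} follows from \eqref{eq:expansion}, \textbf{(JW)} and the continuity of $L$, by the continuous mapping theorem and Slutsky's lemma. To prove \eqref{eq:expansion} we use only two consequences of \textbf{(JW)}.

First, since $0<\lambda<1$, the class $\F^{cc}$ is $\mu$-Donsker and $\F^c$ is $\nu$-Donsker.

Second, $(h_n)$ is uniformly tight by Prokhorov's theorem. Indeed, it converges weakly in the Polish space $C(\X\times\Y)$, and each $h_n$ is Borel measurable because the evaluations generate the Borel $\sigma$-field. Given $\eta>0$, choose a compact set $K\ni0$ with $\prob(h_n\notin K)\le\eta$ for all $n$. Replacing $c_n$ by $c$ on $\{h_n\notin K\}$ changes $R_n$ only on that event. As $\eta$ is arbitrary, we may assume from now on that
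\begin{equation}\label{eq:compact}
c_n=c+h_n/r_n,\quad\text{where $h_n$ always lies in a fixed compact set }K\subseteq C(\X\times\Y).
\end{equation}
With $M:=\sup_{h\in K}\norm{h}$ we then have $\norm{c_n-c}\le M/r_n\to0$.

The next two lemmas hold under \eqref{eq:compact} and the two Donsker properties. They are proved in Sections~\ref{sec:stableproof} and~\ref{sec:freezeproof}.

\begin{lem}[Stability of optimal triples]\label{lem:stable}
Let $(\pi_n,\varphi_n,\psi_n)$ be optimal triples for $(\mu_n,\nu_m,c_n)$. There are random optimal triples $(\bar\pi_n,\bar\varphi_n,\bar\psi_n)$ for $(\mu,\nu,c)$ such that
\begin{equation}\label{eq:distance}
\sup_{h\in K}|(\pi_n-\bar\pi_n)(h)|+\norm{\varphi_n-\bar\varphi_n}+\norm{\psi_n-\bar\psi_n}\pto0 .
\end{equation}
\end{lem}

\begin{lem}[Equicontinuity under a change of cost]\label{lem:freeze}
Let $u_n,v_n$ be random functions on $\X$ such that $u_n$ is $c_n$-concave, $v_n$ is $c$-concave and $\norm{u_n-v_n}\pto0$. Then $\alpha_n(u_n-v_n)\pto0$. The same holds on $\Y$ with $\beta_n$ in place of $\alpha_n$.
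\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the triples of Lemma~\ref{lem:stable}, and write $V_n:=OT(\mu_n,\nu_m,c_n)$ and $V:=OT(\mu,\nu,c)$.

For the lower bound let $f\in S_c(\mu,\nu)$. Weak duality for $(\mu_n,\nu_m,c)$ gives $\pi_n(c)\ge\mu_n(f^{cc})+\nu_m(f^c)$. Since $V_n=\pi_n(c)+\pi_n(h_n)/r_n$ and $V=\mu(f^{cc})+\nu(f^c)$,
\[
r_n(V_n-V)\ge\pi_n(h_n)+\alpha_n(f^{cc})+\beta_n(f^c).
\]
Take the supremum over $f$. As $\bar\pi_n\in\Pi^\star_c(\mu,\nu)$, the infimum in $L(\alpha_n,\beta_n,h_n)$ is at most $\bar\pi_n(h_n)$. Hence
\begin{equation}\label{eq:lower}
R_n\ge(\pi_n-\bar\pi_n)(h_n).
\end{equation}

For the upper bound let $\pi\in\Pi^\star_c(\mu,\nu)$. Weak duality for $(\mu,\nu,c_n)$ gives $\mu(\varphi_n)+\nu(\psi_n)\le\pi(c_n)=V+\pi(h_n)/r_n$. Since $V_n=\mu_n(\varphi_n)+\nu_m(\psi_n)$,
\[
r_n(V_n-V)\le\pi(h_n)+\alpha_n(\varphi_n)+\beta_n(\psi_n).
\]
Take the infimum over $\pi$. As $\bar\varphi_n\in S_c(\mu,\nu)$, the supremum in $L(\alpha_n,\beta_n,h_n)$ is at least $\alpha_n(\bar\varphi_n)+\beta_n(\bar\psi_n)$. Hence
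\begin{equation}\label{eq:upper}
R_n\le\alpha_n(\varphi_n-\bar\varphi_n)+\beta_n(\psi_n-\bar\psi_n).
\end{equation}

The right side of \eqref{eq:lower} tends to zero in outer probability by Lemma~\ref{lem:stable}. So does the right side of \eqref{eq:upper}, by Lemmas~\ref{lem:stable} and~\ref{lem:freeze}. This proves \eqref{eq:expansion}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}: Stability of Optimal Triples}\label{sec:stableproof}

Let $\OC$ be the set of optimal triples for $(\mu,\nu,c)$, and measure the distance between two triples by the expression in \eqref{eq:distance}. Fix $\delta>0$. We claim that $(\mu,\nu,c)$ has a neighborhood $N$ in the metrizable space $\PC(\X)\times\PC(\Y)\times C(\X\times\Y)$ such that every optimal triple for a point of $N$ lies within $\delta$ of $\OC$.

Otherwise there are $(\mu'_k,\nu'_k,c'_k)\to(\mu,\nu,c)$ with optimal triples $(\pi'_k,\varphi'_k,\psi'_k)$ at distance more than $\delta$ from $\OC$. The costs $c'_k$ are uniformly bounded and uniformly equicontinuous. By \eqref{eq:transform} and $\max\varphi'_k=0$, so are $\varphi'_k$ and $\psi'_k$. By the Arzel\`a--Ascoli theorem and the compactness of $\PC(\X\times\Y)$, along a subsequence the potentials converge uniformly and the plans converge weakly. Every condition in \eqref{eq:triple} passes to the limit, the two conjugacy relations by \eqref{eq:transform}. So the limit belongs to $\OC$. Weak convergence of probability measures is uniform on the compact set $K$, so the distance to $\OC$ tends to zero along the subsequence. This contradiction proves the claim.

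Empirical measures converge weakly almost surely \citep{Varadarajan}, and $\norm{c_n-c}\le M/r_n$. Hence $(\mu_n,\nu_m,c_n)\in N$ with probability tending to one. As $\delta$ is arbitrary, the distance from $(\pi_n,\varphi_n,\psi_n)$ to $\OC$ tends to zero in outer probability. Choose $(\bar\pi_n,\bar\varphi_n,\bar\psi_n)\in\OC$ attaining this distance up to $1/n$.\qed

\subsection{Proof of Lemma~\ref{lem:freeze}: Freezing the Cost Error}\label{sec:freezeproof}

Subtracting $\max v_n$ from both $u_n$ and $v_n$, we may assume $\norm{v_n}\le2\norm{c}$. Fix $\eps>0$. Since $K$ is uniformly equicontinuous, there are a non-random Borel partition $A_1,\dots,A_p$ of $\X$ and points $x_i\in A_i$ such that
\[
|h(x,y)-h(x_i,y)|\le\eps\qquad\text{for all }h\in K,\ x\in A_i,\ y\in\Y .
\]
Write $u_n=g_n^{c_n}$ with $g_n$ bounded, and define $v_{n,i}$ by freezing the first argument of $h_n$ at $x_i$:
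\begin{align*}
u_n(x)&=\inf_{y\in\Y}\Big(c(x,y)+h_n(x,y)/r_n-g_n(y)\Big),\\
v_{n,i}(x)&:=\inf_{y\in\Y}\Big(c(x,y)+h_n(x_i,y)/r_n-g_n(y)\Big).
\end{align*}
The function $v_{n,i}$ is the $c$-transform of $g_n-h_n(x_i,\cdot)/r_n$, so it is $c$-concave. Comparing the two infima gives
\[
|u_n-v_{n,i}|\le\eps/r_n\ \text{ on }A_i,\qquad |u_n-v_{n,i}|\le2M/r_n\ \text{ on }\X .
\]
By the first bound, $u_n$ differs from $\sum_i\one_{A_i}v_{n,i}$ by at most $\eps/r_n$. Since $|\alpha_n(u)|\le2r_n\norm{u}$ for every bounded Borel function $u$,
\begin{equation}\label{eq:cells}
|\alpha_n(u_n-v_n)|\le2\eps+\sum_{i=1}^p\big|\alpha_n\big(\one_{A_i}(v_{n,i}-v_n)\big)\big| .
\end{equation}
By the second bound, $\norm{v_{n,i}-v_n}\pto0$. Whenever this norm is at most $\delta\le2$, both $v_n$ and $v_{n,i}$ belong to $\GC:=\F^{cc}$ by \eqref{eq:member}, so their difference belongs to $\GC_\delta$. As $\alpha_n=\sqrt{m/(n+m)}\,\G_n$, Lemma~\ref{lem:donsker} shows that each of the $p$ summands in \eqref{eq:cells} tends to zero in outer probability. Since $p$ does not depend on $n$ and $\eps$ is arbitrary, $\alpha_n(u_n-v_n)\pto0$.

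On $\Y$, freeze the second argument of $h_n$ instead and use the class $\F^c$.\qed

\subsection{Proof of Corollary~\ref{cor:sup}}\label{sec:corproof}

As in Section~\ref{sec:mainproof}, we may assume \eqref{eq:compact}. Choose $f_n\in\F$ attaining $\sup_{f\in\F}|\alpha_n(f^{c_nc_n}-f^{cc})|$ up to $1/n$. By \eqref{eq:transform}, the functions $u_n:=f_n^{c_nc_n}$ and $v_n:=f_n^{cc}$ differ by at most $2M/r_n$. Lemma~\ref{lem:freeze} therefore shows that the supremum tends to zero in outer probability. For $\beta_n$, argue in the same way with $f_n^{c_n}$ and $f_n^c$.\qed

\appendix
\section{Direct Proof of Lemma~\ref{lem:donsker}}\label{app}

For $A=\X$, assertion \eqref{eq:equi} is the asymptotic equicontinuity of a Donsker class. We deduce the general case by a variant of the usual ghost sample argument. We may assume $\mu(A)>0$, since otherwise the supremum vanishes almost surely.

Let $X_1,\dots,X_n$ be the sample. Replace each $X_k$ that lies in $A$ by an independent draw from $\mu_A:=\mu(\,\cdot\mid A)$, and keep the other points. The new sample is again i.i.d.\ with law $\mu$. Its empirical process $\G'_n$ agrees with $\G_n$ outside $A$, so for every $u\in C(\X)$,
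\begin{equation}\label{eq:ghost}
\G_n(\one_Au)=\G_n(u)-\G'_n(u)+\G'_n(\one_Au).
\end{equation}
Since $C(\X)$ is separable, suprema over $\GC_\delta$ can be taken over a fixed dense sequence. Let $\hat u$ be the first member of this sequence with $|\G_n(\one_A\hat u)|>3\eps$, and put $\hat u=0$ if there is none. Given $X_1,\dots,X_n$, the variable $\G'_n(\one_A\hat u)$ has mean $\mu_A(\hat u)\,\G_n(\one_A)$ and variance at most $\delta^2$. Its unconditional second moment is therefore at most $2\delta^2$. By \eqref{eq:ghost} and Markov's inequality, for every $n$,
\[
\prob\Big(\sup_{u\in\GC_\delta}|\G_n(\one_Au)|>3\eps\Big)\le2\,\prob\Big(\sup_{u\in\GC_\delta}|\G_n(u)|>\eps\Big)+\frac{2\delta^2}{\eps^2}.
\]
Let $n\to\infty$ and then $\delta\searrow0$.\qed

\end{document}
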